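\documentclass[preprint,10pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Del}{\mathrm{Del}_K}
\newcommand{\clr}{\operatorname{clr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}

\begin{frontmatter}

\title{Stretch of Delaunay Graphs in Polyhedral Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delaunay graphs are a standard way of approximating the distances in a point set by paths in a graph.
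In the plane their stretch factor is bounded for every convex distance function.
In higher dimensions only bounds polynomial in the number $n$ of points have been available, even for the $\ell_1$ and $\ell_\infty$ metrics.
We prove that for every convex polytope $K\subseteq\R^d$, $d\ge3$, the Delaunay graph defined by $K$ has stretch factor at most $\exp\big(C(\log n)^{(d-3)/(d-2)}\big)$, where $C$ depends only on $K$.
Thus the stretch factor is $n^{o(1)}$ in every fixed dimension, and is bounded in dimension three.
This is derived from a statement which does not involve $n$: in every dimension, these graphs are power spanners for every exponent greater than one.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}
Geometric spanners are graphs on a finite point set whose shortest paths approximate straight-line distances up to a constant, called the stretch factor \cite{ns,bosesmid}.
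The first examples were Delaunay graphs of polygonal distance functions.
Chew proved that the planar $\ell_1$-Delaunay graph has stretch factor at most $\sqrt{10}$ \cite{chew86}, and that the one defined by an equilateral triangle has stretch factor at most $2$ \cite{chew89}.
Dobkin, Friedman, and Supowit obtained a constant bound for the Euclidean metric \cite{dfs}, and Bose, Carmi, Collette, and Smid for every convex distance function in the plane \cite{bccs}.

Our subject is the same question in $\R^d$, for the distance function of a convex polytope $K$.
This includes the $\ell_1$ and $\ell_\infty$ metrics, and the simplex distance studied in \cite{gi}.
The planar proofs follow a chain of triangles, or use the criterion of Das and Joseph for plane graphs \cite{dj}, and neither tool is available for $d\ge3$.
What remains true is that the points in any homothet of $K$ induce a connected subgraph.
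So Delaunay graphs are weak spanners, and by the work of Schindelhauer, Volbert, and Ziegler \cite{svz} they are power spanners for exponents $\gamma\ge d$.
This means that any two points $p,q$ are joined by a path whose edge lengths, raised to the power $\gamma$, sum to $O(\nm{p-q}^\gamma)$.
H\"older's inequality then gives stretch factor $O(n^{1-1/d})$ on $n$ points, which to our knowledge is the best previous bound.
We obtain the following results for every convex polytope $K\subseteq\R^d$ and every finite point set.
\begin{itemize}
\item The Delaunay graph is a power spanner for every exponent $\gamma>1$. For $d\ge4$ and $\gamma\le2$, the constant is at most $\exp\big(C(\gamma-1)^{3-d}\big)$.
\item For $d\ge4$, its stretch factor is at most $\exp\big(C(\log n)^{(d-3)/(d-2)}\big)=n^{o(1)}$. Hence no polytope, in any dimension, has Delaunay graphs of polynomial stretch.
\item For $d=3$, its stretch factor is bounded by a constant. No assumption is made on the vertices of $K$, so this extends both theorems of Chew to three dimensions.
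\end{itemize}
We do not prove a constant bound on the stretch factor for $d\ge4$, and that question remains open.

Most related work concerns the value of the constant in the plane.
It is known exactly for squares \cite{bghp} and parallelograms \cite{bdn}, and for the Euclidean metric the bound $1.998$ of \cite{xia} was recently lowered to $1.5949$ \cite{mcd}.
The results closest to ours are those of \cite{bccs} and \cite{svz}.
The latter also shows, using self-similar curves, that weak spanners need not be power spanners for exponents below $d$.
So our proof has to use that connectivity holds inside the homothets themselves, and not just inside enlarged copies of them.

\paragraph{Outline}
Section \ref{sec:pre} collects the facts we need on homothets and Delaunay graphs.
In Section \ref{sec:walls} we attach to a pair of points of largest stretch a configuration called a wall, which is associated with a face of $K$.
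Section \ref{sec:general} shows how to pass from a wall to one with a smaller face.
Section \ref{sec:facets} treats facets, edges, and vertices, where only a constant factor is lost.
These steps are combined in Section \ref{sec:bounds}.
The Appendix contains the full proofs of three supporting results, and a list of symbols.

\section{Preliminaries}
\label{sec:pre}
We fix a $d$-dimensional convex polytope
$$K=\{x\in\R^d \mid \ell_i(x)\le1 \text{ for } 1\le i\le m\},$$
with one linear functional $\ell_i$ for each facet.
Lengths are measured in the norm $\nm{x}=\max_i|\ell_i(x)|$.
Using the Euclidean norm instead only changes the constants in our results.

\paragraph{Homothets and slacks}
A \emph{homothet} is a set $Q=o+rK$, where $r=r(Q)>0$ is its \emph{radius}.
The $i$-th \emph{slack} of $x\in\R^d$ is $s_i(x,Q)=r-\ell_i(x-o)$.
Thus $x\in Q$ if and only if all its slacks are non-negative.
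Slacks are $1$-Lipschitz in $x$, and replacing $Q$ by another homothet changes each of them by an amount independent of $x$.

Faces of $K$ are non-empty, and $K$ counts as a face.
Given a face $F$, we write $F(Q)=o+rF$ and $J(F)=\{i\mid \ell_i=1\text{ on }F\}$.
Slacks with index in $J(F)$ are \emph{front} slacks, and the others are \emph{side} slacks.
The following notions are relative to $F$, which will be clear from the context.
\begin{itemize}
\item The \emph{depth} $h(x,Q)$ is the sum of the front slacks of $x$.
\item The \emph{clearance} $\clr(x,Q)$ is the minimum of the side slacks of $x$.
\item A point $y$ is \emph{behind} $x$ if $\ell_j(y)\le\ell_j(x)$ for all $j\in J(F)$.
\end{itemize}
Note that a point of non-negative clearance which is behind a point of $Q$ belongs to $Q$.
Conversely, if $x\in F(Q)$, then every point of $Q$ is behind $x$.

We fix $H\ge2$ such that $\diam(K)\le H$, every non-zero slack of a vertex of $K$ is at least $1/H$, and every face contains a point of clearance at least $1/H$ in $K$ relative to that face.
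In particular, the slacks of points of $Q$ are at most $Hr$.

\paragraph{Contractions}
For $z\in Q$ and $0\le\delta<1$, the \emph{$\delta$-contraction of $Q$ towards $z$} is the homothet $Q'=z+(1-\delta)(Q-z)\subseteq Q$.
It has radius $(1-\delta)r$, and
\begin{equation}
\label{eq:contraction}
s_i(x,Q')=s_i(x,Q)-\delta\, s_i(z,Q).
\end{equation}
\begin{proposition}
\label{prop:lower}
Let $Q$ be a homothet of radius $r$, let $x\in Q$, and let $J$ be a set of indices with $h=\sum_{j\in J}s_j(x,Q)<r/H$.
Then $F=\{y\in K\mid \ell_j(y)=1\text{ for }j\in J\}$ is non-empty, and:
\begin{enumerate}
\item[\emph{(i)}] there is $x'\in F(Q)$ with $\nm{x-x'}\le H^2h$;
\item[\emph{(ii)}] there is a $\delta$-contraction $Q_x$ of $Q$ with $\delta r\le Hh$ and $x\in F(Q_x)$. Going from $Q$ to $Q_x$, the radius decreases by at most $Hh$ and each slack by at most $H^2h$.
\end{enumerate}
\end{proposition}
\begin{proof}
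Write $x$ as a convex combination of the vertices of $Q$.
The vertices with a non-zero slack indexed by $J$ have total weight $\delta\le Hh/r<1$.
So $x=(1-\delta)x'+\delta x''$ with $x'\in F(Q)$ and $x''\in Q$.
This gives (i), and (ii) holds for the $\delta$-contraction towards $x''$.
\end{proof}
Whenever a face $F$ is given, $Q_x$ denotes the homothet obtained with $J=J(F)$.

\paragraph{Delaunay graphs}
Let $S\subseteq\R^d$ be a finite set of at least two points.
\begin{definition}
The \emph{Delaunay graph} $\Del(S)$ joins $p,q\in S$ if they lie on the boundary of a homothet with no point of $S$ in its interior.
A graph on $S$ is \emph{$K$-connected} if $S\cap Q$ induces a connected subgraph for every homothet $Q$ of radius at most $\diam(S)$ which meets $S$.
The set $S$ is in \emph{general position} if each $\ell_i$ is injective on $S$.
\end{definition}
The connectivity of Delaunay graphs inside homothets is standard, see \cite{kp,ah} for the planar case.
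We use it in the following form, proven in Appendix \ref{app:delaunay}, which lets us assume general position.
\begin{proposition}
\label{prop:delaunay}
If $S'$ is a sufficiently small perturbation of $S$, then there is a $K$-connected graph on $S'$ all of whose edges correspond to edges of $\Del(S)$.
\end{proposition}

\paragraph{Power stretch}
For $\beta\ge0$, the \emph{cost} of a path is the sum of $\nm{x-y}^{1+\beta}$ over its edges $\{x,y\}$.
Given a connected graph $G$ on $S$, let $d_\beta(p,q)$ be the least cost of a path from $p$ to $q$, and define
$$M_\beta(G)=\max_{p\ne q}\frac{d_\beta(p,q)}{\nm{p-q}^{1+\beta}}.$$
The stretch factor of $G$ is $M_0(G)$.

\section{Walls and Pockets}
\label{sec:walls}
In Sections \ref{sec:walls} to \ref{sec:facets}, $G$ is a $K$-connected graph on a set $S$ in general position, and $0\le\beta\le1$.
We choose $p,q$ attaining $M_\beta(G)$, and scale $S$ so that $\nm{p-q}=1$.
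Our goal is a lower bound on $\tau=1/M_\beta(G)$.

Let $f(x)=\tau\, d_\beta(p,x)$ for $x\in S$. Then $f(p)=0$, $f(q)=1$, and
\begin{align}
|f(x)-f(y)|&\le\nm{x-y}^{1+\beta} &&\text{for all }x,y\in S, \label{eq:flat}\\
|f(x)-f(y)|&\le\tau\nm{x-y}^{1+\beta} &&\text{for all edges }\{x,y\}\text{ of }G. \label{eq:edge}
\end{align}
All homothets below are contained in $q+K$, so the points of $S$ in each of them induce a connected subgraph.
For an edge inside a homothet of radius at most one, \eqref{eq:edge} gives
\begin{equation}
\label{eq:step}
|f(x)-f(y)|\le\tau H\nm{x-y}\le\tau H^2.
\end{equation}

We think of $f$ as an arrival time.
In a wall, all the points which are reached early lie near one face, and each of them has a later point behind it.
In a pocket, these later points moreover lie in a smaller homothet which the early points avoid.
\begin{definition}
\label{def:wall}
Let $Q$ be a homothet of radius $r$, let $F\ne K$ be a face, and let $t\in\R$, $\kappa\in(0,1]$, $\sigma>0$.
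Call $x\in S\cap Q$ \emph{early} if $f(x)\le t+\sigma r$.
Then $(Q,F,t)$ is a \emph{wall} of \emph{margin} $\kappa$ and \emph{rate} $\sigma$ if:
\begin{enumerate}
\item[(W1)] some $x\in S\cap Q$ has $f(x)\le t$;
\item[(W2)] every early point has depth at most $\kappa r/(4H^2)$;
\item[(W3)] behind every early point there is $y\in S$ with $\clr(y,Q)\ge\kappa r$ and $f(y)>t+\sigma r$.
\end{enumerate}
\end{definition}
\begin{definition}
\label{def:pocket}
Let $F$ be a face, and let $Q^0\subseteq Q^1$ be homothets of radii $r_0,r_1$ with the same front slacks.
Put $\theta(\kappa)=\big(\kappa/(16mH^2)\big)^{m+1}$, and call $x\in S\cap Q^1$ \emph{early} if $f(x)\le t+\sigma r_1$.
Then $(Q^0,Q^1,F,t)$ is a \emph{pocket} of \emph{margin} $\kappa$, \emph{rate} $\sigma$, and \emph{ratio} $r_0/r_1$ if:
\begin{enumerate}
\item[(P1)] some $x\in S\cap Q^1$ has $f(x)\le t$, and no early point lies in $Q^0$;
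\item[(P2)] every early point has depth at most $\theta(\kappa)r_0$;
\item[(P3)] behind every early point there is $y\in S$ with $\clr(y,Q^0)\ge\kappa r_0$ and $\clr(y,Q^1)\ge\kappa r_1$.
\end{enumerate}
\end{definition}
\begin{remark}
A wall remains a wall if its rate is decreased.
Moreover, dividing both coordinates and values of $f$ by $r\le1$ preserves \eqref{eq:flat} and \eqref{eq:edge}, as well as all margins, rates, and ratios.
So, when working inside a given wall, we may assume $\sigma\le1$ and $r=1$.
\end{remark}

The next lemma is the only way in which the face changes in our argument.
Its full proof is in Appendix \ref{app:lemmas}.
\begin{lemma}
\label{lem:pocket}
If there is a pocket with face $F$, margin $\kappa$, rate $\sigma$, and ratio $\phi$, then there is a wall with face $F'\subsetneq F$, margin $\kappa/2$, and rate $\sigma\phi\,\theta(\kappa)/(2mH)$.
\end{lemma}
\begin{proof}[Proof sketch]
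We grow $Q^0$ towards $Q^1$ until it meets a point with $f\le u$.
For a suitable $u$, the points which are only slightly later are then all close to side facets.
Among them we choose one which is close to as few facets as possible, and contract slightly towards it.
This removes the points close to any other facet, and keeps those of (P3).
\end{proof}
\begin{corollary}
\label{cor:first}
There is a wall of margin $1/2$ whose rate depends only on $K$.
\end{corollary}
\begin{proof}
Take $Q^1=q+K$, $Q^0=q+\frac1{3H}K$, $F=K$, and $t=0$.
We have $p\in Q^1$, and $f\ge2/3$ on $S\cap Q^0$ by \eqref{eq:flat}.
There are no front slacks, so (P2) is trivial and (P3) holds with $y=q$ and $\kappa=1$.
Thus we have a pocket of rate $1/2$ and ratio $1/(3H)$, and Lemma \ref{lem:pocket} applies.
\end{proof}

\section{Walls of General Faces}
\label{sec:general}
We prove that, unless $\tau$ is large, every wall leads to a wall with a smaller face.
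In this section and the next, $(Q,F,t)$ is a wall of radius one, margin $\kappa$, and rate $\sigma\le1$.
We put
$$\nu=\frac{\kappa}{32H^2},\qquad \kappa'=\frac\nu2,\qquad \theta=\theta(\kappa'),\qquad \Lambda=\frac{100H^3}{\theta}\ge\frac{100H^5}{\nu},$$
and write $c,C$ for positive constants depending only on $K$ and $\kappa$.
We also use a parameter $0<\eta\le\Lambda^{-2}$, and set $\eps=\sigma\eta/2$.
Note that $4H^2\eta\le\nu$ and $\Lambda\eta\le\nu$.

We need two lemmas.
The first makes a wall thinner, by a penalised minimisation in the manner of Ekeland's principle \cite{ekeland}.
Its full proof is in Appendix \ref{app:lemmas}.
\begin{lemma}
\label{lem:thin}
Suppose $\tau\le\eps/(3H^2)$.
Then either there is a pocket with face $F$, margin $\kappa'$, rate $\eps/3$, and ratio at least $1/2$, or there is a homothet $R\subseteq Q$ of radius at least $3/4$, meeting $S$, with the following properties, where $t_0=\min_{S\cap R}f$.
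\begin{enumerate}
\item[\emph{(i)}] Every $x\in S\cap R$ with $f(x)\le t_0+\eps$ has $h(x,R)\le\eta$.
\item[\emph{(ii)}] Behind every $x\in S\cap R$ with $f(x)\le t_0+\eps/3$ there is a \emph{target}, i.e. a point $w\in S\cap R$ with $t_0+2\eps/3<f(w)\le t_0+\eps$ and $\clr(w,R)\ge4\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof sketch]
Take $R=Q_{x_0}$, where $x_0$ minimises $f-\frac\sigma2h(\cdot,Q)$ over the early points. This gives (i).
Given $x$ as in (ii), move the side facets of $R_x$ slightly inwards.
If this removes all points with $f\le t_0+2\eps/3$, we have a pocket.
Otherwise, a path from one of the remaining ones to the point of (W3) passes through a target.
\end{proof}
\begin{lemma}
\label{lem:small}
Let $R$ be as in Lemma \ref{lem:thin}.
Let $z,w\in R$, with $w$ behind $z$, $h(w,R)\le\eta$, and $\clr(w,R)\ge3\nu$, and put $e=h(w,R)-h(z,R)$.
There are nested homothets $P(\lambda)$, $0<\lambda\le1$, with $P(1)=R_z$, having the front slacks of $R_z$ and radius $\lambda\, r(R_z)\in[\lambda/2,\lambda]$.
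If $\lambda\ge4H^2e/\nu$, which includes $\lambda=1$, then:
\begin{enumerate}
\item[\emph{(i)}] every point within distance $\nu\lambda/4$ of $w$ has clearance at least $\kappa'\lambda$ in $P(\lambda)$;
\item[\emph{(ii)}] every point behind $z$ and within distance $\nu\lambda/2$ of $w$ lies in $P(\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $h(z,R)\le\eta$, Proposition \ref{prop:lower} gives $r(R_z)\ge1/2$ and $\clr(w,R_z)\ge2\nu$.
So $w\in R_z$, where it has depth $e$, and there is $w'\in F(R_z)$ with $\nm{w-w'}\le H^2e\le\nu$.
Let $P(\lambda)$ be the $(1-\lambda)$-contraction of $R_z$ towards $w'$.
By \eqref{eq:contraction}, the front slacks do not change and $\clr(w',P(\lambda))\ge\nu\lambda$.
Both claims follow, since $\nm{w-w'}\le\nu\lambda/4$ and slacks are $1$-Lipschitz.
\end{proof}

The idea of the next proof is as follows.
A target has depth at most $\eta$, and is later than the first points of $R$ by about $\sigma\eta$.
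If $\beta>0$ and $\eta$ is small, \eqref{eq:flat} forces it to be much further than $\eta$ from all of them.
\begin{proposition}
\label{prop:general}
Let $\beta>0$ and $\eta=\big(\sigma/(6H^2\Lambda^2)\big)^{1/\beta}$.
Then either $\tau\ge c\,\sigma\eta^{d+2}$, or there is a wall with face $F'\subsetneq F$, margin $\kappa'/2$, and rate $c\,\sigma\eta^{d+2}$.
\end{proposition}
\begin{proof}
We have $\eta\le\Lambda^{-2}$ because $\beta\le1$.
By Lemmas \ref{lem:thin} and \ref{lem:pocket}, we may assume that $R$ exists.
Partition $R$ into $N\le C\eta^{-d}$ cells of diameter at most $\eta$.
For $x\in S\cap R$, let $\mathcal{C}(x)$ be the set of cells containing a target behind $x$.
If $y$ is behind $x$, then $\mathcal{C}(y)\subseteq\mathcal{C}(x)$.

Put $\eps'=\eps/(3N+3)$.
Starting from a point $x\in S\cap R$ with $f(x)=t_0$, we replace $x$, as long as possible, by a point $y\in S\cap R$ behind it with $f(y)\le f(x)+\eps'$ and $\mathcal{C}(y)\ne\mathcal{C}(x)$.
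Each replacement loses a cell, so there are at most $N$ of them.
The final point $z$ satisfies $f(z)+\eps'\le t_0+\eps/3$.
Let $w$ be a target behind $z$, and apply Lemma \ref{lem:small} to $z$ and $w$.
Its conclusions hold for $\lambda=\Lambda\eta$, because $e\le\eta$.

We claim that $(P(\Lambda\eta),R_z,F,f(z))$ is a pocket of margin $\kappa'$ and rate $\eps'$.
Let $x$ be one of its early points.
Then $x$ is behind $z$ and $f(x)\le f(z)+\eps'\le t_0+\eps/3$.
Its depth is at most $\eta\le\theta\Lambda\eta/2$, which gives (P2).
By the choice of $z$ we have $\mathcal{C}(x)=\mathcal{C}(z)$, so behind $x$ there is a target in the cell of $w$.
This is within distance $\eta\le\nu\Lambda\eta/4$ of $w$, and (P3) follows from Lemma \ref{lem:small}(i).
Finally, $P(\Lambda\eta)$ contains $w$ and has diameter at most $H\Lambda\eta$.
By \eqref{eq:flat}, each $y\in S\cap P(\Lambda\eta)$ satisfies
$$|f(y)-f(w)|\le H^2\Lambda^2\eta^{1+\beta}=\sigma\eta/6=\eps/3.$$
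Hence $f(y)>t_0+\eps/3$, so $y$ is not early. As $z\in R_z$, this gives (P1).

The pocket has rate $\eps'\ge c\,\sigma\eta^{d+1}$ and ratio $\Lambda\eta$, and the result follows from Lemma \ref{lem:pocket}.
\end{proof}

\section{Walls of Facets and Edges}
\label{sec:facets}
Proposition \ref{prop:general} requires $\beta>0$, and raises the rate to a power of order $1/\beta$.
Here we show that a constant factor is enough, for any $0\le\beta\le1$, at both ends of the face lattice.

\paragraph{Facets}
If $F$ is a facet, then being behind is a linear order on $S$.
We sweep the points in this order, and maintain a cone-shaped lower bound for $f$.
The cone can be adjusted cheaply if it is violated near its apex, while a violation far from the apex gives a pocket.
\begin{proposition}
\label{prop:facet}
If $F$ is a facet, then either $\tau\ge c\,\sigma$, or there is a wall with face $F'\subsetneq F$, margin $\kappa'/2$, and rate $c\,\sigma$.
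\end{proposition}
\begin{proof}
Let $\eta=\Lambda^{-2}$, $D=4H^3/\nu$, and $B=\eps/(12DH)$, so that $B\ge c\,\sigma$.
We may assume $\tau H\le B$.
By Lemmas \ref{lem:thin} and \ref{lem:pocket}, we may then assume that $R$ exists.
We write $h=h(\cdot,R)$, which is injective on $S$ by general position.

Let $w_0$ be a target behind the deepest point of $S\cap R$ with $f\le t_0+\eps/3$.
Then $h(w_0)\le\eta$, and all points of $S\cap R$ at least as deep as $w_0$ have $f>t_0+\eps/3=t_0+4DBH$.
We declare these points \emph{visited}.
The sweep maintains an \emph{anchor} $w$ and a number $T$, initially $w_0$ and $t_0+2BH$.
The \emph{surplus} of a point $y$ is
$$f(y)-T+B\nm{y-w}.$$
Initially, every visited point has surplus at least $2DBH$.
We go through the other points $z\in S\cap R$ by decreasing depth, keeping the surplus of all visited points non-negative.
If the surplus of $z$ is non-negative, we just declare it visited.
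Otherwise we put $\rho=\nm{z-w}$ and $g=h(w)-h(z)\in(0,\rho]$, and distinguish two cases.

\medskip
\noindent
\textsc{Case 1:} $\rho\le\Lambda g$.
\\
We \emph{move}: $z$ becomes visited and is the new anchor, and $T$ is decreased by $10DB\Lambda g$.
The successive anchors $w_0,w_1,\ldots$ then satisfy
\begin{equation}
\label{eq:anchors}
\nm{w_i-w_j}\le\Lambda\big(h(w_i)-h(w_j)\big)\le\Lambda\eta\le\nu\qquad\text{for } i<j.
\end{equation}
So all of them have clearance at least $3\nu$ and depth at most $\eta$ in $R$.

The move increases the surplus of every previously visited point by at least $10DB\Lambda g-B\rho\ge8DB\Lambda g$.
We claim that the new surplus of $z$ is also at least $8DB\Lambda g$.
Let $w,T$ be the values before the move, and apply Lemma \ref{lem:small} to $z$ and $w$ with $\lambda=\min\{1,4H^2\rho/\nu\}$.
The homothet $P(\lambda)$ contains $z$ and $w$, and has diameter at most $D\rho$.
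So $z$ has a neighbour $y$ in $P(\lambda)$.
This is deeper than $z$, hence visited.
By \eqref{eq:step},
$$f(z)\ge f(y)-\tau HD\rho\ge T-2DB\rho\ge T-2DB\Lambda g,$$
which proves the claim.

\medskip
\noindent
\textsc{Case 2:} $\rho>\Lambda g$.
\\
We stop the sweep and construct a pocket.
Let $v=w_i$ be the first anchor with $h(w_i)-h(w)\le\rho/(4\Lambda)$.
By \eqref{eq:anchors}, $\nm{v-w}\le\rho/4$.
Every point of $S\cap R$ at least as deep as $v$ has surplus at least $2DB\rho$.
For $i=0$, this holds because $\rho\le H$ and surpluses do not decrease.
For $i>0$, the moves from $w_{i-1}$ to $w$ have contributed at least $8DB\Lambda\big(h(w_{i-1})-h(w)\big)>2DB\rho$.

We apply Lemma \ref{lem:small} to $z$ and $v$, for which $e\le g+\rho/(4\Lambda)\le2\rho/\Lambda$.
Its conclusions hold for both
$$\lambda_0=\frac{\rho}{4H}\qquad\text{and}\qquad\lambda_1=\min\Big\{1,\frac{4H^2\rho}{\nu}\Big\}\ge\lambda_0.$$
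We claim that $(P(\lambda_0),P(\lambda_1),F,f(z))$ is a pocket of margin $\kappa'$ and rate $B\nu/(8H^2)$.
Since the surplus of $z$ is negative, its early points have
$$f\le f(z)+B\rho/2<T-B\rho/2.$$
We have $z\in P(\lambda_1)$, because $\nm{z-v}\le5\rho/4$, and all other points of $S\cap P(\lambda_1)$ are visited.
The homothet $P(\lambda_0)$ contains $v$ and has diameter at most $\rho/4$, so it lies within distance $\rho/2$ of $w$.
Thus it does not contain $z$, and $f\ge T-B\rho/2$ on $S\cap P(\lambda_0)$.
This gives (P1).

Next, $P(\lambda_1)$ lies within distance $2D\rho$ of $w$.
So its points which are at least as deep as $v$ have $f\ge T$, and are not early.
It follows that $v$ is behind every early point, which gives (P3) by Lemma \ref{lem:small}(i).
It also follows that early points have depth at most $e\le2\rho/\Lambda\le\theta\lambda_0/2$ in $P(\lambda_1)$, which gives (P2).
The ratio is $\lambda_0/\lambda_1\ge\nu/(16H^3)$, and Lemma \ref{lem:pocket} gives the required wall.

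\medskip
To conclude, we show that Case 2 occurs.
In total, $T$ decreases by at most $10DB\Lambda\eta<BH$, so $T>t_0+BH$ throughout.
Hence a point of $S\cap R$ with $f=t_0$ always has negative surplus, and can never become visited.
\end{proof}

\paragraph{Edges and vertices}
If $F$ has dimension at most one, we can leave the set of early points by a short path.
This ends the descent through the faces.
\begin{proposition}
\label{prop:edge}
If $F$ is an edge or a vertex, then $\tau\ge\sigma/(9H^3)$.
\end{proposition}
\begin{proof}
Write $F=[v,v']$, with $v=v'$ in the case of a vertex.
For a homothet $P=o+rK$, let $v(P)=o+rv$.
On the cone spanned by $K-v$, the function $\Gamma(u)=\min\{\lambda\ge0\mid u\in\lambda(K-v)\}$ is subadditive.
For $0<\lambda\le r$, the points $y$ with $\Gamma(y-v(P))\le\lambda$ form a homothet contained in $P$.

We construct a path $x_0,x_1,\ldots$ and homothets $P_k$ with $x_k\in F(P_k)$.
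Let $x_0$ be given by (W1), and $P_0=Q_{x_0}$.
Suppose that $x_k$ is early, and define
$$a_k=\Gamma(x_k-v(P_k)),\qquad b_k=\min\big\{\Gamma(y-v(P_k))\mid y\in S\cap P_k,\ y\ne x_k\big\}.$$
Note that $x_k=v(P_k)+a_k(v'-v)$ and $a_k,b_k\in[0,1]$.
By $K$-connectivity, $x_k$ has a neighbour $x_{k+1}\in P_k$ for which $e_k=\Gamma(x_{k+1}-v(P_k))$ satisfies
$$b_k\le e_k\le\max\{a_k,b_k\}.$$
If $x_{k+1}$ is not early, we stop.
Otherwise we set $h_k=h(x_{k+1},P_k)$ and $P_{k+1}=(P_k)_{x_{k+1}}$.

We have $h(x_{k+1},Q)=h(x_k,Q)+h_k$, so $h(x_0,Q)+\sum_kh_k\le\kappa/(4H^2)$ by (W2).
By Proposition \ref{prop:lower}, each $P_k$ has radius at least $3/4$, and its slacks are within $\kappa/4$ of those of $Q$.
Hence $P_k$ contains the point which (W3) provides for $x_k$, and the construction is well-defined.
By general position $h_k>0$, so $x_k\notin P_{k+1}$ and the construction stops.

It remains to bound the length of the path.
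Let $u_k=v(P_{k+1})-v(P_k)$ and $\mu_k=H^3h_k$, so that $\sum_k\mu_k\le H$.
By Proposition \ref{prop:lower}(ii), $\Gamma(u_k)\le Hh_k$ and $\nm{u_k}\le H^2h_k$.
We claim that
\begin{equation}
\label{eq:drift}
b_{k+1}\ge b_k-\mu_k\qquad\text{and}\qquad|a_{k+1}-e_k|\le\mu_k.
\end{equation}
The first inequality follows from subadditivity and $x_k\notin P_{k+1}$.
As $x_{k+1}-v(P_k)=u_k+a_{k+1}(v'-v)$, subadditivity also gives $e_k\le a_{k+1}+\mu_k$.
If $F$ is a vertex, then $a_{k+1}=0$ and we are done.
If $F$ is an edge, choose a facet $i$ containing $v'$ but not $v$.
Then $\ell_i(v'-v)\ge1/H$ and $\Gamma(u)\ge\ell_i(u)/\ell_i(v'-v)$, so $e_k\ge a_{k+1}-H\nm{u_k}\ge a_{k+1}-\mu_k$.

Now $e_k>a_k$ is only possible if $e_k=b_k$.
For $k\ge1$ we have $a_k\ge b_{k-1}-\mu_{k-1}$, and so by \eqref{eq:drift}
$$\max\{0,e_k-a_k\}\le b_k-b_{k-1}+\mu_{k-1}.$$
For $k=0$ the left side is at most $b_0$.
These bounds sum to at most $1+H$.
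Thus the increases of the sequence $a_k$ sum to at most $1+2H$, and its total variation is at most $3+4H\le7H$.
The last edge of the path has length at most $H$, and the others satisfy $\nm{x_{k+1}-x_k}\le\nm{u_k}+H|a_{k+1}-a_k|$.
So the path has length at most $H+1+7H^2\le9H^2$.
Along it $f$ increases by more than $\sigma$, and \eqref{eq:step} gives $\sigma\le9H^3\tau$.
\end{proof}

\section{Stretch Bounds}
\label{sec:bounds}
We now chain the results of the previous sections.
From here on, $C$ denotes constants depending only on $K$.
\begin{theorem}
\label{thm:main}
Let $K\subseteq\R^d$ be a convex polytope.
Let $G$ be either $\Del(S)$ for an arbitrary finite set $S$, or a $K$-connected graph on a set in general position.
\begin{enumerate}
\item[\emph{(i)}] If $d\le3$, then $M_\beta(G)\le C$ for all $0\le\beta\le1$.
\item[\emph{(ii)}] If $d\ge4$, then $M_\beta(G)\le\exp\big(C\beta^{3-d}\big)$ for all $0<\beta\le1$.
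\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that $G$ is $K$-connected and $S$ is in general position.
We start from the wall of Corollary \ref{cor:first}, and construct at most $d-1$ further walls.
Each step divides the margin by $128H^2$, so all the constants involved depend only on $K$.

If the face of the first wall is a facet of dimension at least two, we apply Proposition \ref{prop:facet}.
This either bounds $1/\tau$ by a constant, or gives a wall of constant rate with a face of dimension at most $d-2$.
So for $d\le3$ we may assume that we have a wall of constant rate whose face is an edge or a vertex, and (i) follows from Proposition \ref{prop:edge}.

For $d\ge4$, we apply Proposition \ref{prop:general} as long as the face has dimension at least two, hence at most $d-3$ times.
Each application turns the rate $\sigma\le1$ into a number $\sigma'$ with
$$1+\log(1/\sigma')\le\frac{C}{\beta}\big(1+\log(1/\sigma)\big),$$
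which is either a lower bound for $\tau$ or the rate of the next wall.
If an edge or a vertex is reached, we apply Proposition \ref{prop:edge}.
In all cases $\log(1/\tau)\le C\beta^{3-d}$, which is (ii).

Finally, let $G=\Del(S)$, and take perturbations of $S$ in general position converging to $S$.
We apply the above to the graphs of Proposition \ref{prop:delaunay}.
Their paths correspond to paths of $\Del(S)$, and there are finitely many simple paths, so the bounds pass to the limit.
\end{proof}
\begin{remark}
For $\gamma>\gamma'\ge1$ and non-negative $x_i$, we have $\sum_ix_i^{\gamma}\le\big(\sum_ix_i^{\gamma'}\big)^{\gamma/\gamma'}$.
So the theorem shows that $\Del(S)$ is a power spanner for all exponents $\gamma>1$, including those above two.
\end{remark}
The \emph{spread} of $S$ is the ratio of the largest to the smallest distance between its points.
\begin{corollary}
\label{cor:stretch}
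Let $K\subseteq\R^d$ be a convex polytope with $d\ge3$, let $S$ be a set of $n$ points of spread $\Delta$, and let $N=\min\{n,\Delta\}+2$.
The stretch factor of $\Del(S)$ is at most
$$\exp\Big(C(\log N)^{\frac{d-3}{d-2}}\Big).$$
\end{corollary}
\begin{proof}
For $d=3$ this is Theorem \ref{thm:main}(i).
Let $d\ge4$ and $A=\exp(C\beta^{3-d})$, and take a simple path from $p$ to $q$ of cost at most $A\nm{p-q}^{1+\beta}$.
It has fewer than $n$ edges, so by H\"older's inequality its length is at most $An^\beta\nm{p-q}$.
Each edge has length at least $\nm{p-q}/\Delta$, so the length is also at most $A\Delta^\beta\nm{p-q}$.
The result follows by choosing $\beta=(\log N)^{-1/(d-2)}$.
\end{proof}

\section{Discussion}
\label{sec:discussion}
We have shown that Delaunay graphs of polyhedral distance functions are power spanners for every exponent above one.
As a result, their stretch factor is subpolynomial in every dimension.
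In dimension three it is bounded, in particular for the $\ell_1$ and $\ell_\infty$ metrics and for the tetrahedral distance.
The only property of the graph which we use is its connectivity inside homothets.

The dependence on $n$ comes entirely from faces of dimension between $2$ and $d-2$.
For these, being behind is not a linear order, so the sweep of Proposition \ref{prop:facet} does not apply.
Nor can a position on the face be tracked by one number, as in Proposition \ref{prop:edge}.
A version of Proposition \ref{prop:general} valid for $\beta=0$ and losing only a constant factor would give bounded stretch in all dimensions.
The first case to consider is that of the two-dimensional faces of the cube in $\R^4$.

Finally, our constants depend on the number of facets of $K$ and on $H$.
So we cannot pass to general convex bodies by approximation, and the results say nothing about the Euclidean ball.

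\appendix
\renewcommand*{\thesection}{\Alph{section}}

\section{Connectivity of Delaunay Graphs}
\label{app:delaunay}
\begin{proof}[Proof of Proposition \ref{prop:delaunay}]
Let $L=\diam(S)+1$, which is at least $\diam(S')$ for small perturbations.
Let $G'$ join two points of $S'$ if they lie on the boundary of a homothet of radius at most $L$ with no point of $S'$ in its interior.

We show that any two points $x,y\in S'$ in a homothet $Q$ of radius at most $L$ are joined by a path of $G'$ inside $Q$.
We use induction on the number of points of $S'$ in the interior of $Q$.
Contract $Q$ towards $x$ until $y$ is on the boundary, and then towards $y$ until $x$ is on the boundary.
The second contraction keeps $y$ on the boundary.
If the resulting homothet $Q'$ has no point of $S'$ in its interior, then $\{x,y\}$ is an edge.
Otherwise, let $z$ be such a point.
Contracting $Q'$ towards $x$ until $z$ is on the boundary gives a homothet which contains $x$ and $z$ and has fewer interior points of $S'$ than $Q$.
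So $x$ is joined to $z$ inside $Q$, and likewise $y$ is joined to $z$.
Thus $G'$ is $K$-connected.

Suppose that the pair corresponding to $x,y\in S$ is an edge of $G'$ along a sequence of perturbations converging to $S$.
The homothets witnessing this have radii at most $L$ and bounded away from zero, so a subsequence converges to a homothet.
The limit has $x$ and $y$ on its boundary and no point of $S$ in its interior, so $\{x,y\}$ is an edge of $\Del(S)$.
As there are finitely many pairs, the result follows.
\end{proof}

\section{Supporting Lemmas on Walls and Pockets}
\label{app:lemmas}
We give the proofs which were sketched in Sections \ref{sec:walls} and \ref{sec:general}.

\begin{proof}[Proof of Lemma \ref{lem:pocket}]
Let $(Q^0,Q^1,F,t)$ be the pocket, and put $J=J(F)$, $\alpha=\kappa/(16mH^2)$, and $\theta_k=\alpha^{m+1-k}$ for $0\le k\le m$.
Thus $\theta_0=\theta(\kappa)$.
We write $Q^\lambda=(1-\lambda)Q^0+\lambda Q^1$ for $0\le\lambda\le1$.
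Its radius and slacks are affine in $\lambda$.
The front slacks are constant, and the side slacks have slope between $0$ and $Hr_1$.

We start by choosing $\lambda$.
For $t\le u\le t+\sigma r_1$, let $\lambda(u)$ be the least $\lambda$ such that $Q^\lambda$ contains a point of $S$ with $f\le u$.
By (P1), this is a non-increasing function with values in $(0,1]$.
Let $N=\lceil H/(\theta_0\phi)\rceil\le2H/(\theta_0\phi)$.
Dividing the range of $u$ into $N$ equal intervals, we find one, say $[u,u']$, with $\lambda(u)-\lambda(u')\le1/N$.
Put $Q=Q^{\lambda(u)}$ and $r=r(Q)\in[r_0,r_1]$.

Let $x\in S\cap Q$ have $f(x)\le u'$.
Its front slacks are at most $\theta_0r$ by (P2).
Moreover, $x$ enters $Q^\lambda$ at some positive $\lambda\in[\lambda(u'),\lambda(u)]$, where one of its side slacks is zero.
In $Q$, that slack is at most $Hr_1/N\le\theta_0r$.
So $x$ has at least $|J|+1$ slacks which are at most $\theta_0r$.

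Next, we choose the new face.
Let $\omega=(u'-u)/m=\sigma r_1/(Nm)$ and $u_k=u+(m-k)\omega$.
Call $k\in\{0,\ldots,m\}$ \emph{good} if there is $z\in S\cap Q$ with $f(z)\le u_k$ such that at most $k$ of its slacks in $Q$ are at most $\theta_kr$.
Then $m$ is good, and by the above no $k\le|J|$ is good.
Let $k$ be the least good value, and $z$ a corresponding point.
As $k-1$ is not good,
\begin{equation}
\label{eq:many}
\text{every } x\in S\cap Q \text{ with } f(x)\le u_k+\omega \text{ has at least } k \text{ slacks} \le\theta_{k-1}r.
\end{equation}
In particular, there is a set $J'$ of exactly $k$ indices such that $s_i(z,Q)\le\theta_{k-1}r$ for $i\in J'$, and $s_i(z,Q)>\theta_kr$ for $i\notin J'$.
We have $J\subsetneq J'$.

The slacks of $z$ indexed by $J'$ sum to at most $m\alpha\theta_kr\le\theta_kr/(16H^2)$.
By Proposition \ref{prop:lower}, $J'$ defines a face $F'$, and $F'(Q)$ has a point within distance $\theta_kr/16$ of $z$.
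The slacks of this point outside $J'$ are positive.
Hence $J(F')=J'$, and $F'\subsetneq F$.

Finally, let $Q'$ be the $\delta$-contraction of $Q$ towards $z$, where $\delta=\kappa/(2H)\ge\alpha$.
Its radius $r'$ lies in $[r/2,r]$.
By \eqref{eq:contraction}, every slack decreases by at most $\kappa r/2$, and those outside $J'$ decrease by more than $\delta\theta_kr\ge\theta_{k-1}r$.
We check that $(Q',F',u_k)$ is a wall of margin $\kappa/2$ and rate $\sigma/(Nm)$, which is at least the rate claimed.
The point $z$ gives (W1).

Let $x$ be an early point of $Q'$, so that $f(x)\le u_k+\omega$.
As $x\in Q'$, its slacks in $Q$ outside $J'$ exceed $\theta_{k-1}r$.
By \eqref{eq:many}, all those in $J'$ are at most $\theta_{k-1}r$.
So its depth in $Q'$, relative to $F'$, is at most $m\alpha r\le(\kappa/2)r'/(4H^2)$.
This gives (W2).

The point $x$ is also early for the pocket, so (P3) provides a point $y$.
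Since $y\in Q^0$, (P1) gives $f(y)>t+\sigma r_1\ge u_k+\omega$.
By interpolation, $s_i(y,Q)\ge\kappa r$ for all $i\notin J$.
For $i\in J'\setminus J$ this is at least $s_i(x,Q)$, so $y$ is behind $x$ also relative to $F'$.
For $i\notin J'$ we have $s_i(y,Q')\ge\kappa r/2\ge\kappa r'/2$.
This gives (W3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:thin}]
Let $x_0$ minimise $f-\frac\sigma2h(\cdot,Q)$ over the early points of the wall, and put $t_0=f(x_0)$.
By (W1) and (W2) we have $t_0\le t+\sigma/2$, and so $t_0+\eps\le t+\sigma$.
Let $R=Q_{x_0}$.
By (W2) and Proposition \ref{prop:lower}, it has radius at least $3/4$, and its slacks are within $\kappa/4$ of those of $Q$.
A point $x\in S\cap R$ with $f(x)\le t_0+\eps$ is early, so
$$0\le\frac\sigma2\,h(x,R)=\frac\sigma2\big(h(x,Q)-h(x_0,Q)\big)\le f(x)-t_0\le\frac{\sigma\eta}{2}.$$
This shows that $t_0=\min_{S\cap R}f$, and proves (i).

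Now let $x\in S\cap R$ have $f(x)\le t_0+\eps/3$.
By (i), $R_x$ has radius at least $1/2$, and its slacks are within $\kappa/4$ of those of $R$.
By the choice of $H$, the face $F(R_x)$ has a point of clearance at least $1/(2H)$ in $R_x$.
Let $P$ be the $\frac{\kappa}{4H}$-contraction of $R_x$ towards this point.
The front slacks do not change, and each side slack decreases by an amount between $\kappa/(8H^2)=4\nu$ and $\kappa/4$.
Thus every point provided by (W3) has clearance at least $\kappa/4$ in both $P$ and $R_x$.

\medskip
\noindent
\textsc{Case 1:} no point of $S\cap P$ has $f\le t_0+2\eps/3$.
\\
Then $(P,R_x,F,t_0+\eps/3)$ is a pocket of margin $\kappa'$, rate $\eps/3$, and ratio at least $1/2$.
Indeed, its early points have $f\le t_0+2\eps/3$ and $x\in R_x$, which gives (P1).
Their depth is at most $\eta\le\theta/4\le\theta\, r(P)$, which gives (P2).
They are early for the wall, so (P3) follows from (W3).

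\medskip
\noindent
\textsc{Case 2:} some point of $S\cap P$ has $f\le t_0+2\eps/3$.
\\
The point which (W3) provides for $x$ lies in $P$ and has $f>t_0+\eps$.
Join the two points by a path inside $P$.
By \eqref{eq:step}, $f$ changes by at most $\tau H^2\le\eps/3$ along each edge.
So the first vertex $w$ with $f(w)>t_0+2\eps/3$ has $f(w)\le t_0+\eps$.
As $w\in P$, it is behind $x$, and $\clr(w,R)\ge\clr(w,R_x)\ge4\nu$.
Hence $w$ is a target.

\medskip
If Case 1 occurs for some $x$, we have the pocket in the statement. Otherwise (ii) holds.
\end{proof}

\section{Notation}
\label{app:notation}
\begin{itemize}
\item[] \textbf{Homothets}
\item $s_i(x,Q)$ slack, $h(x,Q)$ depth, $\clr(x,Q)$ clearance, $r(Q)$ radius.
\item $J(F)$ indices of the facets containing $F$, and $F(Q)$ the face of $Q$ corresponding to $F$.
\item $Q_x$ contraction of $Q$ with $x\in F(Q_x)$.
\item $m$ number of facets of $K$, and $H$ the constant fixed in Section \ref{sec:pre}.
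\item[] \textbf{Graphs}
\item $M_\beta(G)$ power stretch for the exponent $1+\beta$, and $\tau=1/M_\beta(G)$.
\item $f$ normalised cost of reaching a point from $p$.
\item[] \textbf{Walls and Pockets}
\item $\kappa$ margin, $\sigma$ rate, $\phi$ ratio.
\item $\nu$, $\kappa'$, $\theta$, $\Lambda$ constants determined by $K$ and $\kappa$ in Section \ref{sec:general}.
\item $\eta$ bound on the depth in $R$, and $\eps=\sigma\eta/2$ the corresponding range of $f$.
\end{itemize}

\end{document}
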